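\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\I}{\kw{I}}
\newcommand{\Cof}{\kw{Cof}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ax}[1]{\kw{ax}_{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\id}{\mathit{id}}
\newcommand{\be}{\overline{e}}
\newcommand{\bx}[2]{[\,#1\;;\;#2\,]}
\newcommand{\ebx}[1]{[\,;\,#1\,]}
\DeclareMathOperator{\cof}{\kw{cof}}
\DeclareMathOperator{\Fib}{\kw{Fib}}
\DeclareMathOperator{\fib}{\kw{fib}}
\DeclareMathOperator{\fil}{\kw{fill}}
\DeclareMathOperator{\ext}{\kw{ext}}
\DeclareMathOperator{\fst}{\kw{fst}}
\DeclareMathOperator{\snd}{\kw{snd}}
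\DeclareMathOperator{\inl}{\kw{inl}}
\DeclareMathOperator{\kk}{\kw{k}}
\DeclareMathOperator{\Path}{\kw{Path}}
\DeclareMathOperator{\Id}{\kw{Id}}
\DeclareMathOperator{\refl}{\kw{refl}}
\DeclareMathOperator{\Contr}{\kw{Contr}}
\DeclareMathOperator{\Equiv}{\kw{Equiv}}
\DeclareMathOperator{\coerce}{\kw{coerce}}

\title{Univalence in a Topos without Realignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orton and Pitts showed that nine axioms about an interval and a class of
cofibrant propositions in a topos yield a model of intensional type theory
with a universe-free form of univalence. To turn an equivalence into a path
of fibrations, they build a composition operation that is wrong at the two
ends of the path, and then realign it. We give a three-step composition
operation that is right at both ends from the start: lift an open box to the
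mapping path space of the equivalence, compose there, and come back.
Realignment and two of the axioms disappear from the proof of univalence, and
the computation rule can be read off from the definition. We include proofs
of the other parts of the theorem, and a presheaf model to which the new
argument applies although the axiom behind realignment fails in it.
\end{abstract}

\maketitle

\section{Introduction}

In the cubical model of Cohen, Coquand, Huber and M\"ortberg
(CCHM)~\cite{CCHM}, a type is a family together with a \emph{composition
operation}, which provides every open box with a lid. Orton and
Pitts~\cite{OP} carried out this construction in the internal language of a
topos, from axioms $\ax1$--$\ax9$ that we recall in
Section~\ref{sec:axioms}. The purpose of this paper is to give a simpler
proof of their result. We obtain it in the following form.

\begin{thm}\label{thm:main}
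Assume $\ax2$--$\ax6$.
\begin{enumerate}
\item CCHM fibrations form a category with families with $\Sigma$-, $\Pi$-
  and path types. Given $\ax1$ it has binary coproducts, and natural numbers
  if the topos has them. Given $\ax7$ it has Martin-L\"of identity types.
\item Coercion along a path of fibrations is an equivalence. Given $\ax9$,
  every equivalence $f$ between fibrations determines a path between them,
  and coercion along this path is path-equal to $f$.
\item Glueing a fibration along a cofibrant-partial equivalence gives a
  fibration. Given $\ax8$ and $\ax9$, the glued family is isomorphic to a
  fibration that extends the given partial fibration strictly.
\end{enumerate}
\end{thm}

Part~(2) is the univalence theorem of~\cite[Theorems~7.2--7.4]{OP}. There it
is deduced from part~(3), and its proof uses $\ax1$ and $\ax8$ as well.

The difficulty in part~(2) is that a path from $(A,\alpha)$ to $(B,\beta)$
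must restrict at its ends to the given composition operations $\alpha$ and
$\beta$, and not just to the families $A$ and $B$. The usual composition for
glueing first composes in $B$, and then uses the equivalence to recover an
element of $A$. Even for a box that lies wholly in $A$, this need not be the
element chosen by $\alpha$. One therefore has to detect such boxes and
override the answer on them. This is called \emph{realignment}, and the
detection requires cofibrant propositions to be closed under quantification
over the interval ($\ax8$).

We use the equivalence \emph{before} composing. It lifts the whole box to the
mapping path space
\[
  N=(b:B)\times(a:A)\times(f\,a\sim b).
\]
By the definition of composition in $\Sigma$-types, composition in $N$ is
exactly $\alpha$ on the $A$-component and exactly $\beta$ on the
$B$-component. Both of the required answers are thus computed for every box,
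and there is nothing to detect. The resulting construction
(Theorem~\ref{thm:core}) has three steps, as does the usual composition
before it is realigned. It removes three further stages from the proof
in~\cite{OP}: assembling $\alpha$ and $\beta$ into a single structure by
connectedness of the interval ($\ax1$), realigning with that structure
($\ax8$), and tracing the resulting algorithm to find the coercion map.

Sections~\ref{sec:internal} and~\ref{sec:axioms} fix the setting.
Section~\ref{sec:fib} proves part~(1); its formulas are standard, and are
included so that the proof of Theorem~\ref{thm:main} quotes no result about
fibrations. The new argument is in Section~\ref{sec:total}, and part~(2)
follows from it in Section~\ref{sec:univalence}. Part~(3) is no longer needed
for univalence, but a short variant of the argument proves it
(Section~\ref{sec:partial}). Section~\ref{sec:models} shows that $\ax8$ does
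not follow from the other axioms, and Section~\ref{sec:related} compares the
proof with earlier ones.

\section{Internal Type Theory of a Topos}
\label{sec:internal}

As in~\cite{OP}, we reason informally in the extensional type theory of a
topos with subobject classifier $\Omega$. We write $(x:A)\to B$,
$(x:A)\times B$ and $\{x:A\mid\varphi\}$ for dependent functions, dependent
pairs and subtypes. Functions and propositions are extensional, and unique
choice holds. We fix a universe $\U$, an internal full subtopos containing
$\Omega$, which itself belongs to a larger universe. The type $A\cong B$
consists of the functions that have a two-sided inverse.

A \emph{family} over $\Gamma:\U$ is a function $A:\Gamma\to\U$. A
\emph{map of families} $h:A\to B$ is an element of
$(x:\Gamma)\to A\,x\to B\,x$, and we usually omit its argument $x$.

\begin{nota}[\textbf{Partial elements}]
For $\varphi:\Omega$ put $[\varphi]\defeq\{\_:1\mid\varphi\}$. To work
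\emph{under} $\varphi$ is to assume an element of $[\varphi]$; that element
is unique, so we leave it implicit. A term $t:T$ defined under $\varphi$ is a
\emph{partial element} of $T$, written $\varphi\mapsto t$. If $t=t'$ under
$\varphi\wedge\psi$, then $\varphi\mapsto t$ and $\psi\mapsto t'$ have a
unique join, defined under $\varphi\vee\psi$. We write it as
$\varphi\mapsto t,\ \psi\mapsto t'$. Deleting a clause whose condition is
false does not change a join. For $\Phi:\Gamma\to\Omega$ we put
$\Gamma|\Phi\defeq(x:\Gamma)\times[\Phi\,x]$.
\end{nota}

\section{The Axioms}
\label{sec:axioms}

The data are a type $\I:\U$ with elements $0,1$ and binary operations
$\sqcap,\sqcup$, and a predicate $\cof:\Omega\to\Omega$. The elements of
$\Cof\defeq\{\varphi:\Omega\mid\cof\varphi\}$ are called \emph{cofibrant}.
The axioms of~\cite{OP} are as follows.
\begin{itemize}
\item[$\ax1$] A decidable predicate on $\I$ holds everywhere or nowhere.
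\item[$\ax2$] $\neg(0=1)$.
\item[$\ax3$] $0\sqcap i=0=i\sqcap0$ and $1\sqcap i=i=i\sqcap1$.
\item[$\ax4$] $0\sqcup i=i=i\sqcup0$ and $1\sqcup i=1=i\sqcup1$.
\item[$\ax5$] The propositions $i=0$ and $i=1$ are cofibrant.
\item[$\ax6$] If $\cof\varphi$ and $\cof\psi$, then $\cof(\varphi\vee\psi)$.
\item[$\ax7$] If $\cof\varphi$ and $\varphi\Rightarrow\cof\psi$, then
  $\cof(\varphi\wedge\psi)$.
\item[$\ax8$] If $\cof(\varphi\,i)$ for all $i:\I$, then
  $\cof(\forall i.\,\varphi\,i)$.
\item[$\ax9$] There is an operation that takes $\varphi:\Cof$, a type $B:\U$
  and, under $\varphi$, a type $A:\U$ with $s:A\cong B$. It returns $B':\U$
  and $s':B'\cong B$ such that $B'=A$ and $s'=s$ under $\varphi$.
\end{itemize}
We assume $\ax2$--$\ax6$ throughout, and name any other axiom in the
statements that use it. By $\ax2$ and $\ax5$, both $\top$ and $\bot$ are
cofibrant.

The letter $e$ ranges over $\{i:\I\mid i=0\vee i=1\}$, which is isomorphic to
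$1+1$, and $\be$ denotes the other end-point. Put
${\sqcap_0}\defeq{\sqcap}$ and ${\sqcap_1}\defeq{\sqcup}$. Then $\ax3$ and
$\ax4$ say that $e$ is absorbing and $\be$ is a unit for $\sqcap_e$.

\section{Paths and CCHM Fibrations}
\label{sec:fib}

The constructions in this section come from~\cite{CCHM}, in the
involution-free form of~\cite{OP}. The identity types follow an idea of
Swan~\cite{Swan}.

\begin{defi}[\textbf{Paths and equivalences}]
For $a_0,a_1:A$, $f:A\to B$ and $b:B$, put
\begin{align*}
  a_0\sim a_1&\defeq\{\ell:\I\to A\mid \ell\,0=a_0\wedge\ell\,1=a_1\},\\
  \Contr A&\defeq(c:A)\times((a:A)\to c\sim a),\\
  \fib_f b&\defeq(a:A)\times(f\,a\sim b),\\
  \Equiv f&\defeq(b:B)\to\Contr(\fib_f b).
\end{align*}
An \emph{equivalence} is a function $f$ with an element of $\Equiv f$, or a
map of families with such an element in each fibre. The constant path at $a$
is written $\kk a$.
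\end{defi}

\subsection{Composition and filling structures}

\begin{defi}[\textbf{Boxes and fibrations}]\label{def:fib}
Let $A$ be a family over $\Gamma$. A \emph{box} in $A$, written
\[
  X=\bx{\varphi\mapsto q}{a}^e_p,
\]
consists of an end-point $e$, a path $p:\I\to\Gamma$, a \emph{base}
$a:A(p\,e)$, a cofibrant $\varphi$ and, under $\varphi$, \emph{sides}
$q:(i:\I)\to A(p\,i)$ with $q\,e=a$. We say that $X$ lies \emph{over} $p$ and
\emph{ends at} $p\,\be$. A \emph{lid} of $X$ is an element of $A(p\,\be)$
that equals $q\,\be$ under $\varphi$.

A \emph{fibration structure} on $A$ is a function $\alpha$ that assigns a lid
$\alpha X$ to every box $X$. The pairs $(A,\alpha)$ are the \emph{(CCHM)
fibrations} over $\Gamma$, and they form the type $\Fib\Gamma$.
\end{defi}

This is~\cite[Definition~5.7]{OP} with its arguments collected into a tuple.
We write $\ebx{a}^e_p$ when $\varphi=\bot$, and abbreviate a subscript
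$\kk x$ to $x$. A map of families $h:A\to B$, applied to base and sides,
turns $X$ into a box $hX$ in $B$. It sends lids of $X$ to lids of $hX$.

Given $\sigma:\Delta\to\Gamma$, a box in $A\circ\sigma$ over $p$ is a box in
$A$ over $\sigma\circ p$. This defines a strictly functorial re-indexing
$(A,\alpha)[\sigma]$. Fibrations thus form a category with
families~\cite{Dybjer}, whose terms are arbitrary dependent functions
$(x:\Gamma)\to A\,x$ and whose context extension is $(x:\Gamma)\times A\,x$.

\begin{lem}[\textbf{Filling}]\label{lem:fill}
Each box $X=\bx{\varphi\mapsto q}{a}^e_p$ in a fibration $(A,\alpha)$ has a
filler $\fil_\alpha X:(i:\I)\to A(p\,i)$, which equals $q$ under $\varphi$,
takes the value $a$ at $e$, and takes the value $\alpha X$ at $\be$.
\end{lem}
\begin{proof}
Put
\[
  \fil_\alpha X\,i\defeq
  \alpha\bx{\varphi\mapsto\lambda j.\,q(i\sqcap_e j),\ i=e\mapsto\kk a}{a}
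  ^e_{\lambda j.\,p(i\sqcap_e j)}.
\]
This is a box because $e$ is absorbing. Its lid lies in $A(p\,i)$, equals
$q\,i$ under $\varphi$, and equals $a$ when $i=e$. When $i=\be$, the box is
$X$ itself.
\end{proof}

\begin{lem}[\textbf{Extension}]\label{lem:ext}
Let $(A,\alpha)$ be a fibration and $(c,h):\Contr(A\,x)$. For each cofibrant
$\varphi$ and partial element $\varphi\mapsto t$ of $A\,x$, there is an
element $\ext(\varphi\mapsto t):A\,x$ that equals $t$ under $\varphi$.
\end{lem}
\begin{proof}
Take $\alpha\bx{\varphi\mapsto h\,t}{c}^0_x$.
\end{proof}

\subsection{Type formers}

For $\Sigma$-types, $\Pi$-types and datatypes, the term formers and their
equations are those of the topos. Only the fibration structures have to be
supplied.

\begin{thm}[\textbf{Fibrant $\Sigma$-, $\Pi$- and path types}]
\label{thm:formers}
Let $(A,\alpha):\Fib\Gamma$ and $(B,\beta):\Fib((x:\Gamma)\times A\,x)$. The
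families
\begin{gather*}
  \Sigma A B\,x\defeq(a:A\,x)\times B(x,a),\qquad
  \Pi A B\,x\defeq(a:A\,x)\to B(x,a),\\
  \Path A\,(x,a_0,a_1)\defeq a_0\sim a_1\qquad(a_0,a_1:A\,x)
\end{gather*}
have fibration structures. The structure $\gamma$ on $\Sigma AB$ satisfies
\begin{equation}\label{eq:fst}
  \fst(\gamma X)=\alpha(\fst X)\qquad\text{for every box }X.
\end{equation}
\end{thm}
\begin{proof}
For $X=\bx{\varphi\mapsto q}{(a,b)}^e_p$ in $\Sigma AB$, put
$r\defeq\fil_\alpha(\fst X)$ and take the lid
\[
  \bigl(\alpha(\fst X),\
  \beta\bx{\varphi\mapsto\lambda i.\,\snd(q\,i)}{b}^e_{\langle p,r\rangle}
  \bigr).
\]
For $\bx{\varphi\mapsto q}{g}^e_p$ in $\Pi AB$, take the function that sends
$a:A(p\,\be)$ to
\[
  \beta\bx{\varphi\mapsto\lambda i.\,q\,i\,(r\,i)}{g(r\,e)}
  ^e_{\langle p,r\rangle},
  \qquad\text{where } r\defeq\fil_\alpha\ebx{a}^{\be}_p .
\]
For $\bx{\varphi\mapsto q}{\ell}^e_{\langle p,r_0,r_1\rangle}$ in $\Path A$,
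take the path
\[
  \lambda j.\,\alpha\bx{\varphi\mapsto\lambda i.\,q\,i\,j,\
  j=0\mapsto r_0,\ j=1\mapsto r_1}{\ell\,j}^e_p .
\]
The first two expressions are well typed by Lemma~\ref{lem:fill}. In the
third, the sides agree with each other and with the base because
$q\,i:r_0\,i\sim r_1\,i$ and $\ell:r_0\,e\sim r_1\,e$; the last two clauses
give the required end-points. Under $\varphi$, each expression equals
$q\,\be$ by the lid property of $\alpha$ and $\beta$.
\end{proof}

\begin{thm}[\textbf{Fibrant datatypes}]\label{thm:data}
Assume $\ax1$. The constant family at a type with decidable equality, such as
$\emptyset$, $1$ or a natural number object, is a fibration. So is the
fibrewise coproduct of two fibrations $(A,\alpha)$ and $(B,\beta)$.
\end{thm}
\begin{proof}
Let $X=\bx{\varphi\mapsto q}{c}^e_p$. In the first case, under $\varphi$ the
predicate $q\,i=c$ is decidable and holds at $e$, so it holds at $\be$. Hence
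$c$ is a lid. In the second case, suppose that $c=\inl a$. Under $\varphi$
the predicate ``$q\,i$ is in the left summand'' is decidable and holds at
$e$, so it holds everywhere. Thus $X=\inl X'$ for a unique box $X'$ in $A$,
and $\inl(\alpha X')$ is a lid. The right summand is treated in the same way.
\end{proof}

\begin{thm}[\textbf{Fibrant identity types}]\label{thm:id}
Assume $\ax7$, and let $(A,\alpha)$ be a fibration. The family
\[
  \Id A\,(x,a_0,a_1)\defeq(\ell:a_0\sim a_1)\times
  \{\chi:\Cof\mid\chi\Rightarrow\ell=\kk a_0\}
\]
is a fibration. With $\refl a\defeq(\kk a,\top)$, it has an eliminator into
fibrations whose computation rule holds strictly.
\end{thm}
\begin{proof}
Let $X$ be a box in $\Id A$ based at $e$, with sides
$\varphi\mapsto\lambda i.\,(\ell_i,\chi_i)$. Let $\ell'$ be the lid of
$\fst X$ in $\Path A$, and put
$\chi'\defeq\exists(u:[\varphi]).\,\chi_{\be}$. Then $\chi'=\chi_{\be}$ under
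$\varphi$, and $\chi'=\varphi\wedge\chi'$, so $\chi'$ is cofibrant by $\ax7$.
If $\chi'$ holds, then $\ell'=\ell_{\be}$ and this path is constant. Hence
$(\ell',\chi')$ is a lid of $X$.

For elimination, fix $x$ and $a_0$. Let $(C,\gamma)$ be a fibration over
$(a:A\,x)\times\Id A\,(x,a_0,a)$, and let $c:C(a_0,\refl a_0)$. Given
$(\ell,\chi):\Id A\,(x,a_0,a_1)$, the path
\[
  p\,i\defeq\bigl(\ell\,i,\ (\lambda j.\,\ell(i\sqcap j),\ \chi\vee i=0)\bigr)
\]
goes from $(a_0,\refl a_0)$ to $(a_1,(\ell,\chi))$ and is constant under
$\chi$. Define the eliminator to be $\gamma\bx{\chi\mapsto\kk c}{c}^0_p$. At
$\refl a_0$ we have $\chi=\top$, so its value is $c$.
\end{proof}

Each formula in this section uses its data only at the points of $\Gamma$ on
the given path. It is therefore the same expression whether we re-index the
data along $\sigma$ or replace the path $p$ by $\sigma\circ p$. So all of this
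structure is stable under re-indexing, and Theorem~\ref{thm:main}(1) is
proved.

\section{Glueing}
\label{sec:glue}

\begin{defi}[\textbf{Glueing}~\cite{CCHM,OP}]\label{def:glue}
Let $\Phi:\Gamma\to\Cof$ and let $B$ be a family over $\Gamma$. Let the
family $A$ and the map $f:A\to B$ be defined at least over $\Gamma|\Phi$. The
\emph{glued family} is
\[
  G\,x\defeq(a:[\Phi\,x]\to A\,x)\times
  \{b:B\,x\mid f\,a=b\text{ under }\Phi\,x\}.
\]
We write $\pi_B:G\to B$ for its second projection and, under $\Phi\,x$,
$\pi_A:G\,x\to A\,x$ for its first.
\end{defi}

Under $\Phi\,x$ the map $\pi_A$ is an isomorphism, with inverse
$a\mapsto(a,f\,a)$. Under $\neg\Phi\,x$ the map $\pi_B$ is an isomorphism.
The next lemma will turn these isomorphisms into equalities.

\begin{lem}[\textbf{Strictification}]\label{lem:strict}
Assume $\ax9$. Let $(G,\gamma):\Fib\Gamma$ and $\Psi:\Gamma\to\Cof$, and let
$\pi:G\cong C$ be an isomorphism of families over $\Gamma|\Psi$. Then there
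is an isomorphism $\tau:G\cong P$ of families over $\Gamma$ such that $P=C$
and $\tau=\pi$ over $\Gamma|\Psi$. Moreover
$\rho Y\defeq\tau(\gamma(\tau^{-1}Y))$ is a fibration structure on $P$.
\end{lem}
\begin{proof}
Apply $\ax9$ to $\pi^{-1}$ in each fibre, and invert the resulting
isomorphism. The map $\tau$ sends lids of $\tau^{-1}Y$ to lids of $Y$.
\end{proof}

\subsection{Glueing total types}
\label{sec:total}

In this subsection $(A,\alpha)$ and $(B,\beta)$ are fibrations over the whole
of $\Gamma$, and $f:A\to B$ is an equivalence. We also fix
$\Phi,\Theta:\Gamma\to\Cof$ such that $\neg(\Phi\,x\wedge\Theta\,x)$ for all
$x$. The aim is a fibration that is $(A,\alpha)$ on $\Phi$ and $(B,\beta)$ on
$\Theta$.

By Theorem~\ref{thm:formers}, the types $\fib_f b$ form a fibration over
$(x:\Gamma)\times B\,x$. They are contractible, so Lemma~\ref{lem:ext}
applies to them. Theorem~\ref{thm:formers} also gives a fibration structure
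$\nu$ on the mapping path space
\[
  N\,x\defeq(b:B\,x)\times\fib_f b
  =(b:B\,x)\times(a:A\,x)\times(f\,a\sim b).
\]
Write $\pi_B$ and $\pi_A$ also for the first two projections of $N$. Applying
\eqref{eq:fst} to the outer and to the inner $\Sigma$-type gives
\begin{equation}\label{eq:both}
  \pi_B(\nu Y)=\beta(\pi_BY),\qquad \pi_A(\nu Y)=\alpha(\pi_AY)
\end{equation}
for every box $Y$ in $N$. (The inner lid is computed over a path
$\langle p,r\rangle$ in $(x:\Gamma)\times B\,x$. There $A$ carries the
structure $\alpha$ re-indexed along the first projection, which ignores $r$.)

\begin{thm}[\textbf{Composition without realignment}]\label{thm:core}
The glued family $G$ has a fibration structure $\gamma$ such that, for every
box $X$ over a path $p$ and ending at $x$,
\begin{enumerate}
\item[(a)] $\pi_A(\gamma X)=\alpha(\pi_AX)$ if $\Phi(p\,i)$ holds for all $i$;
\item[(b)] $\pi_B(\gamma X)=\beta(\pi_BX)$ if $\Theta\,x$ holds.
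\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: lift.} For $z:\Gamma$ and $(a,b):G\,z$, we have
$(a,\kk b):\fib_f b$ under $\Phi\,z$, since $f\,a=b$ there. So we can define
a map of families $s:G\to N$ by
\[
  s(a,b)\defeq\bigl(b,\ \ext(\Phi\,z\mapsto(a,\kk b))\bigr).
\]
It satisfies $\pi_Bs=\pi_B$ everywhere, and $\pi_As=\pi_A$ over
$\Gamma|\Phi$.

\emph{Step 2: compose.} Let $X=\bx{\psi\mapsto q}{c}^e_p$ be a box in $G$,
and let $x\defeq p\,\be$. Put
\[
  (b,a,\ell)\defeq\nu(sX),\qquad\text{so that }\ell:f\,a\sim b .
\]
Under $\psi$, write $q\,\be=(a',b')$. The lid property of $\nu$ says that
$(b,a,\ell)=s(a',b')$ under $\psi$. Hence
\begin{equation}\label{eq:star}
  b=b'\ \text{ under }\psi,\qquad
  (a,\ell)=(a',\kk b)\ \text{ under }\psi\wedge\Phi\,x .
\end{equation}

\emph{Step 3: return.} We slide $b$ back along $\ell$ where $\Phi\,x$ holds,
and keep it fixed where $\psi$ or $\Theta\,x$ holds:
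\[
  b^*\defeq
  \beta\bx{\Phi\,x\mapsto\ell,\ \psi\vee\Theta\,x\mapsto\kk b}{b}^1_x,
  \qquad
  \gamma X\defeq(\Phi\,x\mapsto a,\ b^*).
\]
Both sides of this box take the value $b$ at $1$. They agree under
$\Phi\,x\wedge\psi$ by \eqref{eq:star}, and $\Phi\,x\wedge\Theta\,x$ is
false. So $b^*$ is defined. Under $\Phi\,x$ we have $b^*=\ell\,0=f\,a$, and
therefore $\gamma X:G\,x$. Under $\psi$ we have $b^*=b$, so \eqref{eq:star}
gives $\gamma X=(a',b')$. Thus $\gamma X$ is a lid of $X$.

It remains to apply \eqref{eq:both}. If $\Phi$ holds along $p$, then
$\pi_A(\gamma X)=a=\alpha(\pi_AsX)=\alpha(\pi_AX)$. If $\Theta\,x$ holds, then
$\pi_B(\gamma X)=b^*=b=\beta(\pi_BsX)=\beta(\pi_BX)$.
\end{proof}

The proposition $\forall i.\,\Phi(p\,i)$ occurs in the statement of~(a), but
not in the definition of $\gamma$. That is why it need not be cofibrant.

\begin{cor}[\textbf{Interpolation}]\label{cor:interp}
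Assume $\ax9$. There are a fibration $(P,\rho)$ over $\Gamma$ and a map
$g:P\to B$ such that
\begin{enumerate}
\item[(i)] $(P,\rho)=(A,\alpha)$ and $g=f$ over $\Gamma|\Phi$;
\item[(ii)] $(P,\rho)=(B,\beta)$ and $g=\id$ over $\Gamma|\Theta$;
\item[(iii)] $\rho Y=\beta(gY)$ for every box $Y$ that ends at a point where
  $\Theta$ holds.
\end{enumerate}
\end{cor}
\begin{proof}
As $\Phi$ and $\Theta$ are disjoint, we can form the join
$\Phi\,x\mapsto(A\,x,\pi_A),\ \Theta\,x\mapsto(B\,x,\pi_B)$ in the type
$(C:\U)\times(G\,x\cong C)$. Apply Lemma~\ref{lem:strict} to it and to
$(G,\gamma)$, and put $g\defeq\pi_B\tau^{-1}$. Over $\Gamma|\Phi$ we have
$P=A$ and $\tau=\pi_A$, so $g=f$, and (a) gives
$\rho Y=\pi_A(\gamma(\pi_A^{-1}Y))=\alpha Y$. Over $\Gamma|\Theta$ we have
$P=B$ and $\tau=\pi_B$, so $g=\id$. If $Y$ ends where $\Theta$ holds, then
(b) gives $\rho Y=\pi_B(\gamma(\tau^{-1}Y))=\beta(gY)$. This proves (iii) and
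completes (ii).
\end{proof}

\subsection{Glueing partial types}
\label{sec:partial}

Nothing later depends on this subsection. When $A$ is given only over
$\Gamma|\Phi$, Step~2 can be carried out only for paths that stay in
$\Gamma|\Phi$. One more extension makes up for this, and we arrive at
essentially the algorithm of~\cite[Section~6.2]{CCHM}.

\begin{thm}[\textbf{Composition for partial glueing}]\label{thm:partial}
Let $\Phi:\Gamma\to\Cof$, $(A,\alpha):\Fib(\Gamma|\Phi)$ and
$(B,\beta):\Fib\Gamma$, and let $f:A\to B$ be an equivalence over
$\Gamma|\Phi$. Then $G$ has a fibration structure. Given $\ax8$ and $\ax9$,
there is a fibration $(P,\rho)$ with $P\cong G$ whose restriction to
$\Gamma|\Phi$ is $(A,\alpha)$.
\end{thm}
\begin{proof}
Over $\Gamma|\Phi$ we still have $(N,\nu)$ and the map
$s(a,b)\defeq(b,a,\kk b)$. Let $X$, $x$, $a'$ and $b'$ be as in Step~2, and
put $b\defeq\beta(\pi_BX)$. Then $b=b'$ under $\psi$. Let $\delta$ be
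$\forall i.\,\Phi(p\,i)$ if $\ax8$ is assumed, and $\bot$ if it is not. In
either case $\delta$ is cofibrant.

Under $\delta$, \eqref{eq:both} gives $\nu(sX)=(b,y)$ with $y:\fib_f b$ and
$\fst y=\alpha(\pi_AX)$. Under $\delta\wedge\psi$, the lid property of $\nu$
gives $y=(a',\kk b)$. So under $\Phi\,x$ we can put
\[
  (a,\ell)\defeq\ext\bigl(\psi\mapsto(a',\kk b),\ \delta\mapsto y\bigr)
  :\fib_f b .
\]
Now \eqref{eq:star} holds. Step~3 uses $a$ and $\ell$ only under $\Phi\,x$,
so with $\Theta=\bot$ it yields a lid $\gamma X$. Under $\delta$ we have
$\pi_A(\gamma X)=\fst y=\alpha(\pi_AX)$. Given $\ax8$, this is property~(a),
and Lemma~\ref{lem:strict} applied to $\pi_A$ then gives $(P,\rho)$.
\end{proof}

This proves Theorem~\ref{thm:main}(3). The family $P$ is the strict glueing
of~\cite[Definition~6.11]{OP}.

\section{Univalence}
\label{sec:univalence}

\begin{defi}[\textbf{Paths between fibrations}~\cite{OP}]
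A \emph{path} from $(A,\alpha)$ to $(B,\beta)$ in $\Fib\Gamma$ is a fibration
$(P,\rho)$ over $\Gamma\times\I$ such that
$(P,\rho)[\langle\id,0\rangle]=(A,\alpha)$ and
$(P,\rho)[\langle\id,1\rangle]=(B,\beta)$. \emph{Coercion} along it is the map
$A\to B$ given by
\[
  \coerce_P x\,a\defeq\rho\ebx{a}^0_{\lambda i.(x,i)} .
\]
\end{defi}

\begin{thm}[\textbf{From paths to equivalences}]\label{thm:toequiv}
For every path $(P,\rho)$ between fibrations, $\coerce_P$ is an equivalence.
\end{thm}
\begin{proof}
We transport the identity equivalence, as in~\cite[Section~7]{CCHM}. Fix $x$,
and define $t_i:P(x,0)\to P(x,i)$ by
$t_i\,a\defeq\fil_\rho\ebx{a}^0_{\lambda j.(x,j)}\,i$. Then $t_0=\id$ and
$t_1=\coerce_Px$. The family $\lambda i.\,\Equiv t_i$ over $\I$ is built from
$P$ by re-indexing and by $\Sigma$-, $\Pi$- and path types, so it is a
fibration. It is therefore enough to find $w:\Equiv\id$, since the lid of
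$\ebx{w}^0_{\id}$ then lies in $\Equiv t_1$.

Given $b:P(x,0)$, take $c\defeq(b,\kk b)$ as the centre of $\fib_{\id}b$. For
$(a,\ell):\fib_{\id}b$, the path
$m\defeq\lambda i.\,(\ell\,i,\lambda j.\,\ell(i\sqcup j))$ goes from
$(a,\ell)$ to $c$. To reverse it, let $\gamma$ be the fibration structure on
$\lambda b.\,\fib_{\id}b$. Then
$\lambda j.\,\gamma\bx{j=0\mapsto\kk c,\ j=1\mapsto m}{c}^1_b$ is a path from
$c$ to $(a,\ell)$.
\end{proof}

\begin{thm}[\textbf{Univalence}]\label{thm:ua}
Assume $\ax9$. From an equivalence $f:A\to B$ between fibrations
$(A,\alpha)$ and $(B,\beta)$ over $\Gamma$, one can construct a path
$(P,\rho)$ from $(A,\alpha)$ to $(B,\beta)$ together with a path
$f\sim\coerce_P$.
\end{thm}
\begin{proof}
Re-index the two fibrations and $f$ along $\Gamma\times\I\to\Gamma$. Apply
Corollary~\ref{cor:interp} with $\Phi(x,i)\defeq(i=0)$ and
$\Theta(x,i)\defeq(i=1)$, which are cofibrant by $\ax5$ and disjoint by
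$\ax2$. By (i) and (ii), $(P,\rho)$ is a path from $(A,\alpha)$ to
$(B,\beta)$.

The box that defines $\coerce_Px\,a$ ends at $(x,1)$, where $\Theta$ holds.
Its base lies over $(x,0)$, where $g=f$. So (iii) gives
\[
  \coerce_Px\,a=\beta\ebx{f\,x\,a}^0_x .
\]
Hence $\lambda j\,x\,a.\,\fil_\beta\ebx{f\,x\,a}^0_x\,j$ is a path from $f$ to
$\coerce_P$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}[\textbf{Universes}]
Like the theorem in~\cite{OP}, Theorem~\ref{thm:ua} does not mention a
universe of fibrations. For a universe in intensional type theory, a map from
equivalences to paths with this computation rule is equivalent to Voevodsky's
axiom; the observation is Licata's, and a proof is
in~\cite[Section~3]{OPdec}. Constructing such a universe takes further
assumptions~\cite{LOPS}. The usual proof that it is fibrant glues partial
types, and we do not claim to remove $\ax8$ from that proof.
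\end{rem}

\section{Satisfying the Axioms}
\label{sec:models}

Our results apply to every model of the nine axioms, including the cubical
and simplicial ones in~\cite[Section~8]{OP}. We now show that
Theorem~\ref{thm:main}(1) and~(2) apply more widely. We use classical set
theory with Grothendieck universes, and two facts about presheaves on a small
category with finite products~\cite[Theorems~8.2 and~8.4]{OP}. First, a
representable interval satisfies $\ax1$. Second, the Hofmann--Streicher
universe satisfies $\ax9$ whenever $\Cof$ consists of decidable sieves, which
is automatic classically. These facts are used only in this section.

\begin{thm}[\textbf{A model without $\ax8$}]
There is a presheaf topos with an interval and cofibrant propositions that
satisfy $\ax1$--$\ax7$ and $\ax9$, but not $\ax8$.
\end{thm}
\begin{proof}
Take presheaves on the category of posets $2^n=\{0<1\}^n$ and monotone maps.
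Let $\I$ be represented by $2$, with minimum and maximum as connections. Then
$\ax1$--$\ax4$ hold. Let $d:2\to2^2$ be the diagonal. Call a sieve $S$ on an
object $c$ \emph{closed} if $xd\in S$ implies $x\in S$ for all $x:2^2\to c$.
Closed sieves are stable under pullback, so they form a subobject $\Cof$ of
$\Omega$, and $\ax9$ holds.

A monotone map $2^2\to2$ that is constant on the diagonal is constant, which
gives $\ax5$. Unions of closed sieves are closed, which gives $\ax6$. For
$\ax7$, let $S$ be closed and let $x^*T$ be closed for each $x\in S$. If
$xd\in S\cap T$, then $x\in S$ and $d\in x^*T$. Hence $\id\in x^*T$, that is,
$x\in T$. So $S\cap T$ is closed.

Finally, let $S$ be the sieve on $2^2\times2$ of maps that factor through
$2^2$. It is closed, because it contains every map with domain $2^2$.
Quantifying over the last coordinate gives the sieve
$\{x\mid x\times\id_2\in S\}$ on $2^2$. This contains $d$, since
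$d\times\id_2$ has domain $2^2$. It does not contain the identity, since the
identity of $2^3$ does not factor through $2^2$. It is therefore not closed,
and $\ax8$ fails.
\end{proof}

\section{Related Work}
\label{sec:related}

The closest work is that of Cohen \emph{et al.}~\cite{CCHM} and of Orton and
Pitts~\cite{OP}. The glued family, extension in contractible fibres, and the
correcting composition of Step~3 all come from~\cite{CCHM}. Composition in
$N$ is a form of the lemma there that functions preserve composition up to a
path. The axioms and the strictification step come from~\cite{OP}. What we
add is the lifting of the entire box to $N$ before composing, and the
observation that, with the extra face $\Theta$ in Step~3, this makes the
composition operation correct at both ends.

Quantification over the interval is built into the composition for glueing
in~\cite{CCHM}, and it is separated out as realignment
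in~\cite[Theorem~6.13]{OP}. Orton and Pitts also gave a second proof of
univalence, which avoids glueing~\cite{OPdec}. It joins $A$ to $B$ by
concatenating five paths that pass through the mapping path space, and it
still relies on realignment~\cite[Lemma~5.3]{OPdec}. Realignment is also used
for cartesian cubical sets, by Angiuli \emph{et al.}~\cite{ABCFHL} and by
Awodey~\cite{Awodey}. We know of no earlier derivation of
Theorem~\ref{thm:ua} from the axioms that does without $\ax8$.

Treating an equivalence by factoring it through a trivial fibration goes back
to the simplicial model~\cite{KL}, and the mapping path space plays this role
in Sattler's proof of the equivalence extension property~\cite{Sattler}. In
those papers, being a fibration is a lifting property, so there are no chosen
composition operations to be matched at the ends.

Building a path directly from a total equivalence is the approach of Bezem,
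Coquand and Huber~\cite{BCH}, and of the $\mathsf V$-types of Angiuli, Hou and
Harper~\cite{AHH}. The family in Theorem~\ref{thm:ua} is the internal
counterpart of theirs. The filling operation of~\cite{BCH} also restricts
strictly at both ends. It is defined by asking whether the interval
coordinate is $0$, $1$ or a name, and then by four cases according to how
that name relates to the box. These distinctions depend on the particular
cube category and are not available from the axioms.
Theorem~\ref{thm:core} uses one formula for all boxes.

Finally, Kraus~\cite{Kraus} shows that a formulation of glueing is equivalent
to univalence in two-level type theory. There the fibrant types are given in
advance, whereas the task here is to construct their composition operations.

\end{document}
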